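\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof that mixing, the PI and the LSI are equivalent\\ for unbounded spins with infinite range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Henderson and Menz: for unbounded spins on $\Z^d$ whose interaction decays with order $2d+\alpha$, the uniform logarithmic Sobolev inequality, the uniform Poincar\'e inequality, decay of correlations and Dobrushin--Shlosman mixing are equivalent. Both difficult implications are obtained by differentiating conditional expectations. The proof also improves their covariance estimate to a bound on maximal correlations with the optimal exponent $d+\alpha$.
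\end{abstract}

\section{Introduction}

This article concerns real-valued spins on $\Z^d$ with a pair interaction of infinite range. Let $\mu_\Lambda^\omega$ be the Gibbs measure in a finite set $\Lambda$ with boundary values $\omega$ (see Section~\ref{s_setting}). The high-temperature regime of such a system has three classical descriptions, each uniform in $\Lambda$ and $\omega$:
\begin{enumerate}
\item a mixing condition, which says that distant spins have little influence on each other;
\item a logarithmic Sobolev inequality (LSI);
\item a Poincar\'e inequality (PI).
\end{enumerate}
Their equivalence is due to Stroock and Zegarlinski~\cite{SZ} for compact spins and finite range, to Laroche~\cite{La} for compact spins and infinite range, and to Yoshida~\cite{Y01} for unbounded spins and finite range. Henderson and Menz~\cite[Theorem~2.9]{HM} proved it for unbounded spins whose interaction decays with order $2d+\alpha$.

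The only proof of this last theorem that we know is spread over several papers. To pass from the PI to mixing, \cite{HM} solves a Poisson equation, estimates the solution on blocks, averages over the position of the blocks, and inverts a coarse-grained matrix with the help of~\cite{Mcov}. The passage from mixing to the LSI is quoted from Menz~\cite{M}. That work in turn relies on the recursive two-scale argument of Otto and Reznikoff~\cite{OR} and on a moment estimate of Menz and Nittka~\cite{MN}.

We prove the whole equivalence, Theorem~\ref{t_main} below, under the same hypotheses and without any of these results. For the first passage, we apply the PI to a conditional expectation and use the law of total variance. For the second, we integrate out one spin at a time and solve two linear inequalities. Apart from elementary analysis, we use only the Bakry--\'Emery criterion, the Holley--Stroock perturbation principle and Herbst's bound. The bootstrap theorem for symmetric ferromagnets in~\cite{HM} is a separate result and is not discussed here.

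\section{Main Results}

\subsection{Setting}\label{s_setting}

For a finite set $\Lambda\subset\Z^d$, let $\mu_\Lambda^\omega$ be the probability measure on $\R^\Lambda$ with density proportional to $e^{-H}$, where
\[
H(x)\df\sum_{i\in\Lambda}\big(\psi_i(x_i)+s_ix_i\big)+\frac12\sum_{i,j\in\Lambda}M_{ij}x_ix_j+\sum_{i\in\Lambda,\,j\notin\Lambda}M_{ij}x_i\omega_j .
\]
The field $s$ is arbitrary but fixed, and the symmetric matrix $M$ is twice that of~\cite{HM}. Boundary values are always tempered, meaning that $\sum_{j\notin\Lambda}|M_{ij}||\omega_j|<\infty$ for $i\in\Lambda$. As in~\cite{HM}, we assume that there are $K,\delta,\alpha>0$ such that, for all sites $i$ and $j$,
\begin{gather}
\psi_i=\psi_{i,c}+\psi_{i,b},\qquad \psi_{i,c}''\ge0,\qquad |\psi_{i,b}|+|\psi_{i,b}'|\le K,\label{a_pot}\\
M_{ii}\ge\delta+\sum_{l\ne i}|M_{il}|,\label{a_dom}\\
|M_{ij}|\le K(1+|i-j|)^{-2d-\alpha}.\label{a_dec}
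\end{gather}
Distances in $\Z^d$ are taken in the $\ell^\infty$ norm. We set
\[
\kappa_\ell\df\sup_i\sum_{j:\,|i-j|>\ell}|M_{ij}|,\qquad \kappa\df\kappa_0 .
\]

\begin{rem}[Notation]
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d,K,\delta,\alpha$ and on the constants in the condition being assumed. Thus \eqref{a_dec} gives $\kappa\lesssim1$ and $\kappa_\ell\lesssim\ell^{-d-\alpha}$ for $\ell>0$. The set of sites on which a function $f$ depends is $\supp f$. Test functions are smooth with bounded gradient, and inequalities extend to larger classes by density.
\end{rem}

Once $\Lambda$ and $\omega$ are fixed, we write $\mu=\mu_\Lambda^\omega$ and $\mu f=\int f\,d\mu$. For $S\subset\Lambda$, the symbols $\mu_S$, $\var_S$ and $\cov_S$ denote expectation, variance and covariance conditioned on the spins outside $S$. So $\mu_S$ is again a finite-volume Gibbs measure, $\mu_\emptyset f=f$, and $\mu_T\mu_S=\mu_T$ for $S\subset T$. By \eqref{a_pot} and \eqref{a_dom}, these measures have Gaussian tails. Differentiating under the integral with respect to a spin or boundary value at $k\notin S$ gives
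\begin{equation}\label{e_diff}
\nabla_k\,\mu_Sf=\mu_S\nabla_kf-\sum_{j\in S}M_{kj}\cov_S(f,x_j).
\end{equation}
We also use Schur's test: if all absolute row and column sums of a matrix are at most $a$, then its $\ell^2$ operator norm is at most $a$.

\subsection{Main Results}

We first list the conditions of~\cite{HM}. Each asserts the existence of positive constants ($\varrho$, or $C,\beta,\gamma$) for which the inequality holds for all finite $\Lambda$, all $\omega$, and all test functions and sites in $\Lambda$. The two functional inequalities are
\begin{align}
\int f\log\frac{f}{\mu f}\,d\mu&\le\frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu\qquad(f\ge0),\tag{LSI}\label{LSI}\\
\var_\mu f&\le\frac1\varrho\int|\nabla f|^2\,d\mu .\tag{PI}\label{PI}
\end{align}
The three mixing conditions are decay of correlations, Dobrushin--Shlosman mixing, and decay of spin-spin correlations:
\begin{align}
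|\cov_\mu(f,g)|&\le\frac{C\,|\supp f|^\beta|\supp g|^\beta}{[1+\dist(\supp f,\supp g)]^{d+\gamma}}\,\|\nabla f\|_\infty\|\nabla g\|_\infty,\tag{DC}\label{DC}\\
|\mu_\Lambda^\omega f-\mu_\Lambda^{\tilde\omega}f|&\le\frac{C\,|\supp f|^\beta}{[1+\dist(\supp f,k)]^{d+\gamma}}\,|\omega_k-\tilde\omega_k|\,\|\nabla f\|_\infty,\tag{DS}\label{DS}\\
|\cov_\mu(x_i,x_j)|&\le\frac{C}{(1+|i-j|)^{d+\gamma}}.\tag{SS}\label{SS}
\end{align}
In \eqref{DS}, the boundary values $\omega$ and $\tilde\omega$ differ only at the site $k\notin\Lambda$. The absolute value in \eqref{SS} is as in the theorem of~\cite{M} from which \cite{HM} takes this condition.

All three mixing conditions imply that a boundary spin has a summable influence on the mean of each spin. By this we mean that there is a summable $c:\Z^d\to[0,\infty)$ with
\begin{equation}\tag{SI}\label{SI}
\Big|\frac{\partial}{\partial\omega_k}\,\mu_\Lambda^\omega x_j\Big|\le c(k-j)\qquad\text{for all }\Lambda,\ \omega,\ j\in\Lambda,\ k\notin\Lambda .
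\end{equation}

\begin{lem}\label{l_mix}
Under \eqref{a_pot}--\eqref{a_dec}, we have $\eqref{DC}\Rightarrow\eqref{DS}\Rightarrow\eqref{SI}$ and $\eqref{DC}\Rightarrow\eqref{SS}\Rightarrow\eqref{SI}$.
\end{lem}

The first of the two substantial steps leads from the PI to mixing.

\begin{thm}\label{t_decay}
Assume \eqref{a_pot}--\eqref{a_dec} and \eqref{PI}. Then for all $\Lambda$, $\omega$ and $f,g\in L^2(\mu)$,
\[
|\cov_\mu(f,g)|\lesssim\frac{(\var_\mu f)^{1/2}(\var_\mu g)^{1/2}}{[1+\dist(\supp f,\supp g)]^{d+\alpha}} .
\]
\end{thm}

\begin{rem}
This implies \cite[Theorem~2.4]{HM}, which has the exponent $d+\alpha/2$, Dirichlet forms in place of variances, and an extra factor $|\supp f|^{1/2}|\supp g|^{1/2}$. The exponent in Theorem~\ref{t_decay} is optimal. Indeed, take $\psi_i=0$, $M_{ii}=1$ and $M_{ij}=-\varepsilon(1+|i-j|)^{-2d-\alpha}$ for $i\ne j$, with $\varepsilon>0$ small. This Gaussian system satisfies \eqref{PI}, and the Neumann series gives $\cov_\mu(x_i,x_j)\ge|M_{ij}|$. The sums of the spins over two cubes of side $r$ at distance $r$ therefore have correlation at least of order $r^{-d-\alpha}$.
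\end{rem}

The second step leads from mixing to the LSI.

\begin{thm}\label{t_lsi}
Assume \eqref{a_pot}, \eqref{a_dom} and $\kappa<\infty$. Then \eqref{SI} implies \eqref{LSI}.
\end{thm}

Together these statements give the theorem of Henderson and Menz.

\begin{thm}[{\cite[Theorem~2.9]{HM}}]\label{t_main}
Under \eqref{a_pot}--\eqref{a_dec}, the conditions \eqref{LSI}, \eqref{PI}, \eqref{DC}, \eqref{DS} and \eqref{SS} are equivalent.
\end{thm}

\begin{proof}
Applying \eqref{LSI} to $1+\varepsilon f$ with $f$ bounded and letting $\varepsilon\to0$ gives \eqref{PI}. Under \eqref{PI} we have $\var_\mu f\le\varrho^{-1}\|\nabla f\|_\infty^2$, so Theorem~\ref{t_decay} gives \eqref{DC}. By Lemma~\ref{l_mix}, \eqref{DC} implies \eqref{DS} and \eqref{SS}, and each of these implies \eqref{SI}. Theorem~\ref{t_lsi} leads back to \eqref{LSI}.
\end{proof}

Let us compare the methods with earlier ones. Mixing is deduced from the PI through the Glauber dynamics in~\cite{La,Y01}, and through the Witten Laplacian in~\cite{BH,HM}. See also~\cite{GJ} for a recent result of this kind on point processes with exponentially decaying potentials. Our proof of Theorem~\ref{t_decay} instead borrows Widman's hole-filling device~\cite{W} from elliptic regularity. We are not aware of an earlier use of it for this implication. The PI for conditioned measures is also combined with the law of total variance in~\cite{CG}, there for low-degree approximation.

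The proof of Theorem~\ref{t_lsi} is a version of the martingale method of Lu and Yau~\cite{LY}, developed for unbounded spins by Yoshida~\cite{Y99} and Ledoux~\cite{Le}. The site-by-site decomposition of the entropy, and the splitting of a covariance into a bounded block and a small tail, belong to that method. What keeps the argument short here is that we maximize each error term over all conditionings, so that the estimates close in one step.

\paragraph{Outline of article:}
Section~\ref{s_mix} contains the proof of Lemma~\ref{l_mix}. Theorems~\ref{t_decay} and~\ref{t_lsi} are proved in Sections~\ref{s_decay} and~\ref{s_lsi}. The three sections are independent.

\section{Proof of Lemma~\ref{l_mix}: Comparing the mixing conditions}\label{s_mix}

Taking single spins as test functions gives $\eqref{DC}\Rightarrow\eqref{SS}$ and $\eqref{DS}\Rightarrow\eqref{SI}$. For the other two implications we argue as in~\cite{Y01,HM}. If $\supp f\subset\Lambda$ and $k\notin\Lambda$, then \eqref{e_diff} and \eqref{a_dec} give
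\begin{equation}\label{e_bdry}
\Big|\frac{\partial}{\partial\omega_k}\,\mu_\Lambda^\omega f\Big|\le K\sum_{j\in\Lambda}\frac{|\cov_\mu(f,x_j)|}{(1+|k-j|)^{2d+\alpha}} .
\end{equation}
Under \eqref{SS}, and for $f=x_i$, the right side is at most the convolution of two fixed summable functions, evaluated at $k-i$. This proves \eqref{SI}.

Under \eqref{DC}, we may decrease $\gamma$ so that $\gamma\le\alpha/2$. Since $1+\dist(\supp f,k)\le(1+|k-j|)(1+\dist(\supp f,j))$, the right side of \eqref{e_bdry} is at most
\[
\frac{KC\,|\supp f|^\beta\,\|\nabla f\|_\infty}{[1+\dist(\supp f,k)]^{d+\gamma}}\sum_{z\in\Z^d}(1+|z|)^{-d-\alpha/2}.
\]
The sum is finite, and integrating in $\omega_k$ gives \eqref{DS}.\qed

\section{Proof of Theorem~\ref{t_decay}: From the PI to decay of correlations}\label{s_decay}

Fix $\Lambda$, $\omega$ and a nonconstant $f$, which by density we take to be a bounded test function. The quantity
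\[
V(S)\df\var_\mu(\mu_Sf)
\]
measures how well $f$ can be predicted from the spins outside $S$. We show that enlarging $S$ reduces it by a fixed factor, up to an error caused by the interactions that jump across the added layer.

\subsubsection*{Filling the hole}

The PI for $\mu_S$ gives $\var_S(\sum_{j\in S}\xi_jx_j)\le\varrho^{-1}$ for every unit vector $\xi\in\R^S$. By Cauchy--Schwarz, every function $h$ therefore satisfies
\begin{equation}\label{e_lin}
\sum_{j\in S}\cov_S(h,x_j)^2\le\varrho^{-1}\var_Sh .
\end{equation}
Let $\supp f\subset S\subset T\subset\Lambda$ with $\dist(S,\Lambda\setminus T)>\ell$. Writing $f=\mu_Sf+(f-\mu_Sf)$, we get
\[
\cov_T(f,x_j)=\cov_T(\mu_Sf,x_j)+\mu_T\cov_S(f,x_j),
\]
and the last term vanishes unless $j\in S$. Hence, for $k\in\Lambda\setminus T$, formula \eqref{e_diff} reads
\[
-\nabla_k\,\mu_Tf=\sum_{j\in T}M_{kj}\cov_T(\mu_Sf,x_j)+\sum_{j\in S}M_{kj}\,\mu_T\cov_S(f,x_j).
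\]
By Schur's test, the two submatrices of $M$ appearing here have norms at most $\kappa$ and $\kappa_\ell$. So \eqref{e_lin} and Jensen's inequality give
\[
|\nabla\mu_Tf|^2\le\frac2\varrho\Big(\kappa^2\var_T(\mu_Sf)+\kappa_\ell^2\,\mu_T\var_Sf\Big).
\]
We integrate this against $\mu$. By the law of total variance, $\mu\var_T(\mu_Sf)=V(S)-V(T)$ and $\mu\var_Sf\le\var_\mu f$. The PI for $\mu$, applied to $\mu_Tf$, then yields
\[
V(T)\le\frac{2}{\varrho^2}\Big(\kappa^2\big(V(S)-V(T)\big)+\kappa_\ell^2\var_\mu f\Big).
\]
Collecting the terms $V(T)$ on the left, we arrive at
\begin{equation}\label{e_hole}
V(T)\le\theta\,V(S)+\frac{2\kappa_\ell^2}{\varrho^2}\var_\mu f,\qquad\theta\df\frac{2\kappa^2}{\varrho^2+2\kappa^2}.
\end{equation}
Note that $\theta<1$ however strong the interaction is.

\subsubsection*{Conclusion of the proof}

Let $p=2(d+\alpha)$ and fix $\lambda\in(0,1)$ with $\theta\lambda^{-p}<1$. Set
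\[
S_r\df\{i\in\Lambda:\dist(i,\supp f)<r\},\qquad N\df\sup_{r>0}r^pV(S_r).
\]
The supremum is finite, because $V\le\var_\mu f$ and $V(S_r)=V(\Lambda)=0$ for large $r$. Apply \eqref{e_hole} with $S=S_{\lambda r}$, $T=S_r$ and $\ell=(1-\lambda)r$, multiply by $r^p$, and take the supremum over $r$. Since $\kappa_\ell^2\lesssim\ell^{-p}$, we obtain
\[
(1-\theta\lambda^{-p})\,N\lesssim(1-\lambda)^{-p}\var_\mu f,
\]
that is, $N\lesssim\var_\mu f$.

Now let $r=\dist(\supp f,\supp g)$. If $r=0$, the theorem is the Cauchy--Schwarz inequality. If $r\ge1$, then $g$ does not depend on the spins in $S_r$, and so
\[
\cov_\mu(f,g)^2=\cov_\mu(\mu_{S_r}f,g)^2\le V(S_r)\var_\mu g\lesssim r^{-p}\var_\mu f\,\var_\mu g .
\]
This proves Theorem~\ref{t_decay}.\qed

\section{Proof of Theorem~\ref{t_lsi}: From summable influence to the LSI}\label{s_lsi}

We use two standard facts about a probability measure $\pi$ on $\R^n$ (see~\cite[Chapter~5]{BGL}).
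\begin{itemize}
\item[(A)] \emph{Bakry--\'Emery and Holley--Stroock.} Let $\pi$ have density proportional to $e^{-U_c-U_b}$, where $U_c-\frac\sigma2|x|^2$ is convex for some $\sigma>0$, and $U_b$ is bounded. Then $\pi$ satisfies the LSI with constant $\sigma e^{-(\sup U_b-\inf U_b)}$. No smoothness of $U_c$ is needed, as one sees by mollifying it.
\item[(B)] \emph{Herbst.} Let $\pi$ satisfy the LSI with constant $\varrho$, and let $h$ be $L$-Lipschitz. Then $\log\pi e^{t(h-\pi h)}\le t^2L^2/(2\varrho)$ for all $t\in\R$.
\end{itemize}
In the situation of (B), let $F$ be a positive probability density with respect to $\pi$. Jensen's inequality gives $t(\pi(Fh)-\pi h)\le\pi(F\log F)+t^2L^2/(2\varrho)$. Optimizing in $t$ and using the LSI once more, we get
\begin{equation}\label{e_herbst}
|\pi(Fh)-\pi h|\le\frac L\varrho\Big(\int|\nabla\log F|^2F\,d\pi\Big)^{1/2}.
\end{equation}

We also need one auxiliary lemma, which is proved in Section~\ref{ss_aux}. Statements of this kind appear in~\cite{OR,M} under the assumption that correlations decay. That assumption turns out to be unnecessary.

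\begin{lem}\label{l_marg}
Assume \eqref{a_pot}, \eqref{a_dom} and $\kappa<\infty$. For all $\Lambda$, $\omega$ and $k\in\Lambda$, the law of $x_k$ under $\mu_\Lambda^\omega$ satisfies the LSI with a constant $\varrho_0>0$ that depends only on $K$, $\delta$ and $\kappa$.
\end{lem}

\subsection{Proof of Theorem~\ref{t_lsi}}

Fix $\Lambda$ and $\omega$. By approximation, it suffices to treat a smooth $f>0$ that is constant outside a compact set and has $\mu f=1$. Let $\nu\df f\mu$ and $f_S\df\mu_Sf$. The conditional measures of $\nu$ are $\nu_S=(f/f_S)\mu_S$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$, in which each conditional expectation $\nu_S$ is a contraction. For $j,k\in\Lambda$, define the finite numbers
\[
b_k\df\|\nabla_k\log f\|,\qquad v_k\df\max_{S\not\ni k}\|\nabla_k\log f_S\|,\qquad u_j\df\max_{S\ni j}\|(\nu_S-\mu_S)x_j\|,
\]
where $S$ ranges over subsets of $\Lambda$. With $|\cdot|_2$ the Euclidean norm on $\R^\Lambda$, we have $|b|_2^2=\int|\nabla f|^2/f\,d\mu$. We bound the entropy by $v$, then $v$ by $b$ and $u$, and finally $u$ by $b$ and a small multiple of $v$.

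\subsubsection*{The entropy}

Let $T=S\cup\{k\}$ with $k\notin S$, and freeze the spins outside $T$. The law $\pi$ of $x_k$ under $\mu_T$ satisfies the LSI with constant $\varrho_0$, by Lemma~\ref{l_marg}. The law of $x_k$ under $\nu_T$ is $F\pi$, where
\begin{equation}\label{e_F}
F=\frac{f_S}{f_T},\qquad\int|(\log F)'|^2F\,d\pi=\nu_T|\nabla_k\log f_S|^2 .
\end{equation}
Applying the LSI to $F$ and integrating against $\nu$ gives $\nu\log(f_S/f_T)\le v_k^2/(2\varrho_0)$. We sum this along a chain of sets that grows from $\emptyset$ to $\Lambda$ one site at a time. Since $f_\emptyset=f$ and $f_\Lambda=1$, the result is
\begin{equation}\label{e_ent}
\int f\log f\,d\mu\le\frac{|v|_2^2}{2\varrho_0}.
\end{equation}

\subsubsection*{The estimate of $v$}

Dividing \eqref{e_diff} by $f_S$ gives, for $k\notin S$,
\[
\nabla_k\log f_S=\nu_S\nabla_k\log f-\sum_{j\in S}M_{kj}\,(\nu_S-\mu_S)x_j .
\]
Hence $v_k\le b_k+\sum_{j\ne k}|M_{kj}|u_j$, and Schur's test gives
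\begin{equation}\label{e_v}
|v|_2\le|b|_2+\kappa|u|_2 .
\end{equation}

\subsubsection*{The estimate of $u$}

Let again $T=S\cup\{k\}$ with $k\notin S$, and let $j\in S$. Since $\nu_T\nu_S=\nu_T$ and $\mu_T\mu_S=\mu_T$,
\[
(\nu_T-\mu_T)x_j=\nu_T\big[(\nu_S-\mu_S)x_j\big]+(\nu_T-\mu_T)\big[\mu_Sx_j\big].
\]
With the spins outside $T$ frozen, $\mu_Sx_j$ is a function of $x_k$ alone, and by \eqref{SI} it is $c(k-j)$-Lipschitz. So \eqref{e_herbst} applies to the last term, with $\pi$ and $F$ as in \eqref{e_F}. Taking norms, we find
\begin{equation}\label{e_step}
\|(\nu_T-\mu_T)x_j\|\le\|(\nu_S-\mu_S)x_j\|+\varrho_0^{-1}c(k-j)\,v_k .
\end{equation}

Fix an integer $R\ge0$, depending only on $c$, $\kappa$ and $\varrho_0$, such that $\varepsilon\df\sum_{|z|>R}c(z)$ satisfies $\kappa\varepsilon\le\varrho_0/2$. Given $S\ni j$, let $B=\{k\in S:|k-j|\le R\}$. This set has at most $n=(2R+1)^d$ sites. By \eqref{a_dom}, the matrix $(M_{il})_{i,l\in B}$ is at least $\delta$ times the identity. Thus (A) shows that $\mu_B$ satisfies the LSI with constant $\varrho_1=\delta e^{-2Kn}$. Now \eqref{e_herbst}, with $\pi=\mu_B$, $F=f/f_B$ and $h=x_j$, gives
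\[
\|(\nu_B-\mu_B)x_j\|\le\varrho_1^{-1}\sum_{k\in B}b_k .
\]
Starting from $B$, we add the sites of $S\setminus B$ one at a time and use \eqref{e_step} at each step. Maximizing over $S$, we get
\[
u_j\le\varrho_1^{-1}\sum_{k\in\Lambda:\,|k-j|\le R}b_k+\varrho_0^{-1}\sum_{k\in\Lambda:\,|k-j|>R}c(k-j)\,v_k ,
\]
and hence, by Schur's test,
\begin{equation}\label{e_u}
|u|_2\le\frac n{\varrho_1}|b|_2+\frac{\varepsilon}{\varrho_0}|v|_2 .
\end{equation}

Inserting \eqref{e_u} into \eqref{e_v} and using $\kappa\varepsilon\le\varrho_0/2$ yields $|v|_2\le2(1+\kappa n/\varrho_1)|b|_2$. By \eqref{e_ent}, the measure $\mu$ satisfies the LSI with constant $\frac14\varrho_0(1+\kappa n/\varrho_1)^{-2}$, which depends on neither $\Lambda$ nor $\omega$.\qed

\subsection{Proof of auxiliary Lemma~\ref{l_marg}}\label{ss_aux}

Let $e^{-U}$ be the density of $x_k$ under $\mu$. We first show that, for some $D=D(K,\delta,\kappa)$,
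\begin{equation}\label{e_mono}
U'(t)-U'(t')\ge\delta(t-t')-D\qquad\text{for all }t>t' .
\end{equation}
As in the variance bounds of~\cite{MN,HM}, we use two independent copies of the system and diagonal dominance.

Let $X$ and $Y$ be independent, with laws $\mu(\,\cdot\mid x_k=t)$ and $\mu(\,\cdot\mid x_k=t')$. Set $Z=X-Y$, $a_j=(\E Z_j^2)^{1/2}$ and $a=\max_{j\in\Lambda}a_j$. By \eqref{a_pot}, for every $j\in\Lambda$,
\[
G_j\df Z_j\big(\nabla_jH(X)-\nabla_jH(Y)\big)\ge M_{jj}Z_j^2-2K|Z_j|-\sum_{l\in\Lambda\setminus\{j\}}|M_{jl}||Z_j||Z_l| .
\]
The right side is integrable, so Fubini's theorem applies to $G_j$. Cauchy--Schwarz and \eqref{a_dom} give
\begin{equation}\label{e_G}
\E G_j\ge a_j\big(\delta a_j-2K-\kappa(a-a_j)\big).
\end{equation}
For $j\ne k$, integration by parts in $X_j$ and in $Y_j$ shows that $\E G_j=2$. If the maximum $a$ is attained at such a site, then \eqref{e_G} reads $\delta a^2-2Ka\le2$, and so $a\le A\df2K/\delta+\sqrt{2/\delta}$. Otherwise $a=a_k$. In both cases $a-a_k\le A$.

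For $j=k$, we have $Z_k=a_k=t-t'$, while $\E\nabla_kH(X)=U'(t)$ and $\E\nabla_kH(Y)=U'(t')$. Dividing \eqref{e_G} by $t-t'$ therefore gives \eqref{e_mono} with $D=2K+\kappa A$.

It remains to bring $U$ into the form required by (A). Let $W(t)=U(t)-\delta t^2/4$, so that
\begin{equation}\label{e_W}
W'(t)-W'(t')\ge\tfrac\delta2(t-t')-D\qquad\text{for all }t>t' .
\end{equation}
In particular, $W$ grows at least quadratically. Let $\widehat W$ be its convex envelope. Each component $(t_1,t_2)$ of the open set $\{W>\widehat W\}$ is then bounded, and on it $\widehat W$ is an affine function tangent to $W$ at both endpoints. Since $W'(t_1)=W'(t_2)$, inequality \eqref{e_W} gives $t_2-t_1\le2D/\delta$. It also gives $(W-\widehat W)'=W'-W'(t_2)\le D$ on $(t_1,t_2)$. Hence $0\le W-\widehat W\le2D^2/\delta$ everywhere. Applying (A) with $U_c=\widehat W+\delta t^2/4$ and $U_b=W-\widehat W$ proves the lemma with $\varrho_0=\frac\delta2e^{-2D^2/\delta}$.\qed

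\end{document}
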